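\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}

\title{Heat equation on the Heisenberg group:\\ a short proof of observability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beauchard and Cannarsa proved that the Heisenberg heat equation on $(-1,1)\times\T\times\T$ is observable from a tube $(a,b)\times\omega_y\times\T$ after a finite and positive minimal time. We give a short, self-contained proof. Up to the factor $e^{p^2t}$, the Fourier mode of vertical frequency $p$ solves a uniformly parabolic equation that does not depend on $p$. Observing that equation during the time $1/(1+|p|)$ gives the positive result, with no spectral inequality and no Lebeau--Robbiano iteration. The negative result follows from the maximum principle, in the form
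$$T_{\min}\geqslant \tfrac12\max\{(1+a)^2,(1-b)^2\}.$$
\end{abstract}

\section{Introduction}

Let $\T=\R/2\pi\Z$ and $\Omega=(-1,1)\times\T\times\T$. We consider the Heisenberg heat equation
\begin{equation}\label{H}
\left\{\begin{array}{ll}
\big(\partial_t-\partial_x^2-(\partial_y+x\partial_z)^2\big)g=\widetilde h & \text{in }(0,T)\times\Omega,\\
g=0 & \text{on }(0,T)\times\partial\Omega,\\
g(0)=g^0 & \text{in }\Omega,
\end{array}\right.
\end{equation}
with $g^0\in L^2(\Omega)$ and $\widetilde h\in L^2((0,T)\times\Omega)$. The observation region is always a tube
\begin{equation}\label{tube}
\omega=(a,b)\times\omega_y\times\T,\qquad -1<a<b<1,\quad \omega_y\subset\T\text{ open and nonempty}.
\end{equation}
We write $A=-\partial_x^2-(\partial_y+x\partial_z)^2$. The norms of $L^2(\Omega)$ and $L^2(\omega)$ are denoted by $\|\cdot\|$ and $\|\cdot\|_\omega$.

\subsection{Observability and null controllability}

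\begin{Def}[Observability]
We call \eqref{H} \emph{observable in $\omega$ in time $T$} when, for some $C_T>0$, all its solutions with $\widetilde h=0$ satisfy
\begin{equation}\label{obs}
\|g(T)\|^2\leqslant C_T\int_0^T\|g(t)\|_\omega^2\,dt .
\end{equation}
\end{Def}

\begin{thm}\label{Thm:obs}
For each tube \eqref{tube} there is a finite time
$$T_{\min}\geqslant\tfrac12\max\{(1+a)^2,(1-b)^2\}$$
such that observability of \eqref{H} in $\omega$ in time $T$
\begin{itemize}
\item holds if $T>T_{\min}$,
\item fails if $0<T<T_{\min}$.
\end{itemize}
\end{thm}

With $\frac18$ in place of $\frac12$, this is the main theorem of Beauchard and Cannarsa \cite[Theorem~1]{BC}.

Since $A$ is self-adjoint, \eqref{obs} is equivalent by duality \cite[Chapter~2]{Co} to null controllability in time $T$: for each $g^0$, some $\widetilde h\in L^2((0,T)\times\omega)$ gives $g(T)=0$. So $T_{\min}$ is also the threshold for null controllability, as in \cite[Theorem~2]{BC}.

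\subsection{Lipschitz stability}

The stability estimate from tubes \cite[Theorem~4]{BC} follows from observability and Duhamel's formula.

\begin{Cor}\label{Cor:lip}
For each tube \eqref{tube} there are $T_*,\eta>0$ with the following property. Let $0\leqslant T_0<T_1\leqslant T$ with $T_1-T_0>T_*$. Assume that $R,\partial_tR\in C([0,T]\times[-1,1])$, that $R(T_1,\cdot)\geqslant\rho_0>0$, and that
$$\varepsilon:=\Big(\int_{T_0}^{T_1}\|\partial_tR(t)\|_{L^\infty}^2\,dt\Big)^{1/2}<\eta\rho_0 .$$
Then there is $C>0$ such that, for all $g^0,h\in L^2(\Omega)$, the solution of \eqref{H} with $\widetilde h=R(t,x)h(x,y,z)$ satisfies
$$\|h\|^2\leqslant C\Big(\int_{T_0}^{T_1}\|\partial_tg(t)\|_\omega^2\,dt+\|Ag(T_1)\|^2\Big).$$
\end{Cor}

\subsection{Motivation and bibliographical comments}

\subsubsection{Earlier work}

A positive minimal time was found for the Grushin equation by Beauchard, Cannarsa and Guglielmi \cite{BCG}. Their method weighs the cost of observing a Fourier mode against its decay, and both \cite{BC} and this article follow that principle. For recent results on Grushin-type operators, see \cite{BHT,HWY}.

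The proof in \cite{BC} expands the solution in both $y$ and $z$, with frequencies $(n,p)$. It establishes a one-dimensional Carleman estimate with explicit dependence on $(n,p)$, and decay rates in two frequency regimes. On a tube the modes in $y$ are not orthogonal. They are recombined through a spectral inequality and a Lebeau--Robbiano induction \cite{LR}, whose constants must be kept uniform in $p$. The lowest packet of frequencies needs a separate argument. The lower bound comes from corrected Gaussian approximate solutions and an estimate of their error.

We know of no other proof for tubes. Beauchard, Dard\'e and Ervedoza \cite{BDE} found the exact minimal time when a whole lateral face is observed, a case in which the modes $(n,p)$ decouple. That time is half the squared length of the $x$-interval. The constant $\frac12$ in Theorem~\ref{Thm:obs} is the one their result leads one to expect, and we claim no novelty for it.

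\subsubsection{The present approach}

We expand in $z$ only, and compare $A$ with the elliptic operator $L=A-\partial_z^2$. On the mode $e^{ipz}$ one has $e^{-tA}=e^{p^2t}e^{-tL}$. Observing $e^{-tL}$ during a short time $\tau$ costs at most $e^{K/\tau}$, so observing this mode of $e^{-tA}$ costs at most
$$e^{K/\tau+2p^2\tau}.$$
For $\tau=1/(1+|p|)$ the exponent grows linearly in $|p|$. The energy of the mode decays like $e^{-2|p|t}$, which compensates for this cost in a time independent of $p$.

This reduction is the contribution of the article. Its ingredients are classical.
\begin{itemize}
\item The splitting of a Riemannian Laplacian into commuting horizontal and vertical parts is studied in \cite{BB}.
\item The decay rate is the usual lower bound for a magnetic Laplacian; see \cite{AHS}.
\item The cost $e^{K/\tau}$ for nondegenerate heat equations is due to Fursikov and Imanuvilov \cite{FI}; see also \cite[Section~1.1]{LL}. We prove the case we need in full, by their method.
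\end{itemize}
For the lower bound we keep the off-centre Gaussians of \cite{BC}. We factor them out of an exact solution and apply the maximum principle, so there is no error term to estimate.

\subsection{Structure of this article}

Section~\ref{Sec:wp} defines the two semigroups and states the classical estimate for $L$. Section~\ref{Sec:Fourier} compares them on each Fourier mode. Theorem~\ref{Thm:obs} is proved in Section~\ref{Sec:obs} and Corollary~\ref{Cor:lip} in Section~\ref{Sec:lip}. Section~\ref{Sec:ccl} concludes, and the appendix proves the classical estimate. No result of \cite{BC} is used.

\section{Well-posedness and the Riemannian heat equation}\label{Sec:wp}

We allow complex-valued functions. This does not affect \eqref{obs}, because the real and imaginary parts of a solution are solutions. Set
$$X_1=\partial_x,\qquad X_2=\partial_y+x\partial_z,\qquad\text{so that}\qquad [X_1,X_2]=\partial_z .$$
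Let $A$ and $L$ be the nonnegative self-adjoint operators on $L^2(\Omega)$ associated with the closures of the forms
$$\mathcal E_A(u)=\|X_1u\|^2+\|X_2u\|^2,\qquad \mathcal E_L(u)=\mathcal E_A(u)+\|\partial_zu\|^2,\qquad u\in C_c^\infty(\Omega).$$
As in \cite{BC}, the solution of \eqref{H} is
$$g(t)=e^{-tA}g^0+\int_0^te^{-(t-\sigma)A}\,\widetilde h(\sigma)\,d\sigma .$$

The fields $X_1,X_2,\partial_z$ are orthonormal for the smooth metric
\begin{equation}\label{metric}
dx^2+dy^2+(dz-x\,dy)^2
\end{equation}
on the compact manifold $\overline\Omega$, and its volume is $dx\,dy\,dz$. Hence $-L$ is the Laplace--Beltrami operator of \eqref{metric} with Dirichlet conditions.

\begin{Prop}[Fursikov--Imanuvilov]\label{Prop:FI}
There is $K>0$ such that, for all $\tau\in(0,1]$ and $u^0\in L^2(\Omega)$,
\begin{equation}\label{FI}
\|e^{-\tau L}u^0\|^2\leqslant e^{K/\tau}\int_0^\tau\|e^{-tL}u^0\|_\omega^2\,dt .
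\end{equation}
\end{Prop}

This statement concerns one fixed elliptic operator and involves no frequency parameter. It is proved in the appendix.

\section{Fourier decomposition in $z$ and dissipation}\label{Sec:Fourier}

For $p\in\Z$, let $\Pi_p$ be the orthogonal projection of $L^2(\Omega)$ onto the subspace $H_p$ of functions of the form $v(x,y)e^{ipz}$.

\begin{Prop}\label{Prop:mode}
Both semigroups commute with $\Pi_p$. For $u\in H_p$ and $t\geqslant0$,
\begin{align}
e^{-tA}u&=e^{p^2t}e^{-tL}u,\label{shift}\\
\|e^{-tA}u\|&\leqslant e^{-|p|t}\|u\|.\label{decay}
\end{align}
\end{Prop}

\noindent\textbf{Proof:}
The projection $\Pi_p$ preserves $C_c^\infty(\Omega)$ and commutes with $X_1$, $X_2$ and $\partial_z$. Thus both forms satisfy $\mathcal E(u)=\mathcal E(\Pi_pu)+\mathcal E(u-\Pi_pu)$. It follows that $H_p$ reduces $A$ and $L$, and that $C_c^\infty(\Omega)\cap H_p$ is a form core for their restrictions.

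For $u$ in this core, $\mathcal E_L(u)=\mathcal E_A(u)+p^2\|u\|^2$. So $L=A+p^2$ on $H_p$, which gives \eqref{shift}. For the same $u$, an integration by parts yields
$$|p|\,\|u\|^2=\big|\langle[X_1,X_2]u,u\rangle\big|=2\,\big|\operatorname{Im}\langle X_1u,X_2u\rangle\big|\leqslant\mathcal E_A(u).$$
So $A\geqslant|p|$ on $H_p$, which gives \eqref{decay}. \hfill$\Box$

\section{Observability inequality from a tube}\label{Sec:obs}

\subsection{Observability in large time}

\begin{Prop}\label{Prop:pos}
Let $K$ be as in Proposition~\ref{Prop:FI}. For $T\geqslant T_*:=1+K/2$, inequality \eqref{obs} holds with $C_T=e^K$.
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:pos}:}
Fix $p\in\Z$, and set $g_p(t)=\Pi_pg(t)$ and $\tau=1/(1+|p|)$. Applying in turn \eqref{decay}, \eqref{shift} and \eqref{FI}, we obtain
\begin{align*}
\|g_p(T)\|^2&\leqslant e^{-2|p|(T-\tau)}\,\|g_p(\tau)\|^2\\
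&= e^{-2|p|(T-\tau)+2p^2\tau}\,\|e^{-\tau L}g_p(0)\|^2\\
&\leqslant e^{-2|p|(T-\tau)+2p^2\tau+K/\tau}\int_0^\tau\|e^{-tL}g_p(0)\|_\omega^2\,dt .
\end{align*}
The last exponent equals $K+(K+2-2T)|p|$, which is at most $K$. Also $e^{-tL}g_p(0)=e^{-p^2t}g_p(t)$. Therefore
$$\|g_p(T)\|^2\leqslant e^K\int_0^T\|g_p(t)\|_\omega^2\,dt .$$
Since $\omega$ is invariant under translations in $z$, the modes $g_p(t)$ are orthogonal in $L^2(\omega)$ as well as in $L^2(\Omega)$. Summing over $p$ gives \eqref{obs}. \hfill$\Box$

\subsection{Failure of observability in small time}

\begin{Prop}\label{Prop:neg}
If $0<2T<\max\{(1+a)^2,(1-b)^2\}$, then \eqref{obs} fails for every $C_T$.
\end{Prop}

\noindent\textbf{Proof of Proposition \ref{Prop:neg}:}
Choose a rational $x_*\in(-1,1)$ whose distance $d$ to $[a,b]$ satisfies $d^2>2T$. Write $\xi=x-x_*$ and $\delta=1-|x_*|$. Let $p$ be any of the infinitely many integers such that $p\geqslant2/\delta^2$ and $px_*\in\Z$.

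\smallskip\noindent\emph{Step 1: an exact solution.}
Let $P=\partial_t-\partial_x^2+2p\xi\,\partial_x$, and let $f(t,x)$ solve
$$Pf=0\ \text{ in }(0,T]\times(-1,1),\qquad f(t,\pm1)=0,\qquad f(0,x)=\max\{0,1-\xi^2/\delta^2\}.$$
The initial datum is continuous and vanishes at $x=\pm1$. So $f$ is continuous on $[0,T]\times[-1,1]$, and it is smooth for $t>0$. Define
$$g=G f,\qquad G(t,x,y,z)=e^{-pt-p\xi^2/2}\,e^{ip(z-x_*y)} .$$
Then $X_2g=ip\xi g$, and hence
$$(\partial_t-X_1^2-X_2^2)g=(\partial_t-\partial_x^2+p^2\xi^2)(Gf)=G\,Pf=0 .$$
For $t>0$ we have $g(t)\in H^2\cap H^1_0(\Omega)\subset D(A)$. Thus $g$ solves \eqref{H} with $\widetilde h=0$.

\smallskip\noindent\emph{Step 2: bounds on $f$ that do not depend on $p$.}
The function $\underline f=e^{-2t/\delta^2}(1-\xi^2/\delta^2)$ satisfies
$$P\underline f=2\delta^{-4}e^{-2t/\delta^2}\,\xi^2\,(1-2p\delta^2)\leqslant0 .$$
Moreover $\underline f\leqslant f$ at $t=0$ and at $x=\pm1$. By the maximum principle,
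$$\max\{0,\underline f\}\leqslant f\leqslant1 .$$

\smallskip\noindent\emph{Step 3: conclusion.}
The interval $|\xi|\leqslant p^{-1/2}$ lies in $(-1,1)$. On it, $f(T,x)\geqslant\frac12e^{-2T/\delta^2}$ and $e^{-p\xi^2}\geqslant e^{-1}$. On $\omega$ we have $|\xi|\geqslant d$. Hence, for some $c>0$ independent of $p$,
$$\|g(T)\|^2\geqslant c\,p^{-1/2}e^{-2pT},\qquad \int_0^T\|g(t)\|_\omega^2\,dt\leqslant T\,|\Omega|\,e^{-pd^2}.$$
Since $d^2>2T$, letting $p\to\infty$ rules out \eqref{obs}. \hfill$\Box$

\subsection{Proof of Theorem \ref{Thm:obs}}

Let $T_{\min}$ be the infimum of the times in which \eqref{H} is observable in $\omega$. Propositions~\ref{Prop:pos} and~\ref{Prop:neg} give
\begin{equation}\label{bounds}
\tfrac12\max\{(1+a)^2,(1-b)^2\}\leqslant T_{\min}\leqslant1+K/2 .
\end{equation}
Observability fails for $T<T_{\min}$ by definition. As $\|g(t)\|$ is nonincreasing, observability in one time implies it in all later times. It therefore holds for every $T>T_{\min}$. \hfill$\Box$

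\section{Lipschitz stability estimate from a tube}\label{Sec:lip}

\noindent\textbf{Proof of Corollary \ref{Cor:lip}:}
Take $T_*$ from Proposition~\ref{Prop:pos}, and set $\eta^{-1}=\sqrt{T_*}+e^{K/2}T_*$ and $t_0=T_1-T_*>T_0$. The source is $C^1$ in time with values in $L^2(\Omega)$, so $g\in C^1((0,T];L^2(\Omega))\cap C((0,T];D(A))$. For $t\in[t_0,T_1]$,
$$\partial_tg(t)=e^{-(t-t_0)A}\partial_tg(t_0)+r(t),\qquad r(t)=\int_{t_0}^te^{-(t-\sigma)A}\big(\partial_tR(\sigma)h\big)\,d\sigma ,$$
and $\|r(t)\|\leqslant\sqrt{T_*}\,\varepsilon\|h\|$. Proposition~\ref{Prop:pos}, applied to $\partial_tg-r$ on $(t_0,T_1)$, gives
$$\|\partial_tg(T_1)\|\leqslant e^{K/2}\|\partial_tg\|_{L^2((T_0,T_1)\times\omega)}+\eta^{-1}\varepsilon\|h\| .$$
The equation at time $T_1$ gives $\rho_0\|h\|\leqslant\|\partial_tg(T_1)\|+\|Ag(T_1)\|$. Since $\eta^{-1}\varepsilon<\rho_0$, the two inequalities prove the claim. \hfill$\Box$

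\section{Conclusion and open problems}\label{Sec:ccl}

Large-time observability rests on three facts: $A$ and $\omega$ are invariant in $z$, the operator $A-\partial_z^2$ is elliptic, and $A\geqslant|p|$ on $H_p$. The argument does not close the gap in \eqref{bounds}. To our knowledge, the exact value of $T_{\min}$ for a general tube, and its dependence on $\omega_y$, remain open. We have not revisited the two further results of \cite{BC}, on stability from slices without a smallness condition and on the domain unbounded in $z$.

\appendix

\section{Carleman estimate for the Riemannian heat equation}

We follow the method of \cite{FI}. The computation is short here because the weight is explicit and only an $L^2$ bound for solutions without source is needed. Gradients, scalar products, Hessians $\nabla^2$, $\dive$ and $\Delta$ refer to the metric \eqref{metric}. The outward unit normal at $x=\pm1$ is $\nu=\pm\partial_x$. The constants $c_j$ depend only on $\omega$.

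\medskip\noindent\textbf{Proof of Proposition \ref{Prop:FI}:}
By density, and by taking real and imaginary parts, we may assume that $u^0$ is a real finite combination of eigenfunctions of $L$. Then $u(t)=e^{-tL}u^0$ is smooth on $[0,\tau]\times\overline\Omega$. Let $Q=(0,\tau)\times\Omega$.

\smallskip\noindent\emph{Step 1: the weights.}
Pick $x_0\in(a,b)$ and a real $\chi\in C_c^\infty(\omega_y)$ with integral $2\pi$. Then $1-\chi$ has a primitive $\zeta\in C^\infty(\T)$. Set
$$\psi=\zeta(y)-(x-x_0)^2 .$$
We have $\partial_\nu\psi<0$ on $\partial\Omega$, and $|\nabla\psi|^2=4(x-x_0)^2+(1-\chi(y))^2$ is positive on the compact set $\overline\Omega\setminus\omega$. Let $N$ bound the operator norm of $\nabla^2\psi$ on $\overline\Omega$. Fix $\lambda>0$ such that $\lambda|\nabla\psi|^2>2N$ on $\overline\Omega\setminus\omega$, and put
$$\phi=e^{\lambda\psi}-1-\max_{\overline\Omega}e^{\lambda\psi},\qquad \mu=\lambda e^{\lambda\psi},\qquad m=N\mu .$$
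Then $\nabla\phi=\mu\nabla\psi$ and $\nabla^2\phi=\mu(\lambda\,d\psi\otimes d\psi+\nabla^2\psi)$. Consequently
\begin{equation}\label{phi}
\phi\leqslant-1,\qquad \partial_\nu\phi<0\ \text{ on }\partial\Omega,\qquad \nabla^2\phi(V,V)\geqslant-m|V|^2\ \text{ for all vectors }V.
\end{equation}
Moreover, the function $F:=\nabla^2\phi(\nabla\phi,\nabla\phi)-m|\nabla\phi|^2$ satisfies
\begin{equation}\label{F}
F\geqslant\mu^3|\nabla\psi|^2\big(\lambda|\nabla\psi|^2-2N\big)\geqslant c_0>0\qquad\text{on }\overline\Omega\setminus\omega .
\end{equation}
For $s\geqslant1$, to be fixed in Step 4, let $\theta(t)=s\big(\frac1t+\frac1{\tau-t}\big)$. Since $\tau\leqslant1$,
\begin{equation}\label{theta}
\theta\geqslant s,\qquad|\theta'|\leqslant\theta^2/s,\qquad|\theta''|\leqslant2\theta^3/s^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the conjugated equation.}
The function $w=e^{\theta\phi}u$ vanishes on $\partial\Omega$, and it vanishes to infinite order at $t=0$ and $t=\tau$. Set
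$$q=\theta^2|\nabla\phi|^2+\theta'\phi,\qquad Bw=2\nabla\phi\cdot\nabla w+(\Delta\phi)w .$$
The equation $\partial_tu=\Delta u$ becomes
\begin{equation}\label{conj}
Sw:=\Delta w+qw=\partial_tw+\theta Bw .
\end{equation}
We compute $\int_Q(Sw)^2$ by multiplying these two expressions for $Sw$. First,
$$\int_Q\Delta w\,\partial_tw=-\frac12\int_Q\partial_t|\nabla w|^2=0 .$$
Next, since $w\,Bw=\dive(w^2\nabla\phi)$,
$$\int_Qqw\,(\partial_tw+\theta Bw)=-\int_Q\Big(\frac12\partial_tq+\theta\,\nabla\phi\cdot\nabla q\Big)w^2 .$$
Finally, we have the pointwise identity
$$\Delta w\,Bw=\dive\big(2(\nabla\phi\cdot\nabla w)\nabla w-|\nabla w|^2\nabla\phi\big)-2\nabla^2\phi(\nabla w,\nabla w)+\tfrac12\Delta\phi\,\Delta(w^2).$$
On $\partial\Omega$ we have $\nabla w=(\partial_\nu w)\nu$, so the field under the divergence has normal component $\partial_\nu\phi\,(\partial_\nu w)^2\leqslant0$. Both $w^2$ and its gradient vanish there. With \eqref{phi}, this gives
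$$\int_Q\theta\,\Delta w\,Bw\leqslant\int_Q2\theta m|\nabla w|^2+\frac12\int_Q\theta(\Delta^2\phi)\,w^2 .$$
Adding the three contributions, we obtain
\begin{equation}\label{first}
\int_Q(Sw)^2+\int_Q\Big(\frac12\partial_tq+\theta\,\nabla\phi\cdot\nabla q-\frac12\theta\Delta^2\phi\Big)w^2\leqslant\int_Q2\theta m|\nabla w|^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: elimination of the gradient.}
By \eqref{conj}, $2|\nabla w|^2=\Delta(w^2)+2qw^2-2w\,Sw$. Multiply by $\theta m$, integrate, and use $-2\theta mw\,Sw\leqslant(Sw)^2+\theta^2m^2w^2$. This yields
\begin{equation}\label{second}
\int_Q2\theta m|\nabla w|^2\leqslant\int_Q(Sw)^2+\int_Q\big(\theta\Delta m+2\theta mq+\theta^2m^2\big)w^2 .
\end{equation}
When \eqref{first} and \eqref{second} are combined, $\int_Q(Sw)^2$ cancels. Inserting the definition of $q$, we find
\begin{equation}\label{third}
\int_Q\big(2\theta^3F+E\big)w^2\leqslant0,
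\end{equation}
where
$$E=\tfrac12\theta''\phi+2\theta\theta'\big(|\nabla\phi|^2-m\phi\big)-\theta^2m^2-\theta\big(\Delta m+\tfrac12\Delta^2\phi\big).$$

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{theta}, $|E|\leqslant c_1\theta^3/s$. Fix $s=\max\{1,c_1/c_0\}$. Then $2\theta^3F+E$ is at least $c_0\theta^3$ outside $\omega$, by \eqref{F}, and at least $-c_2\theta^3$ everywhere. Thus \eqref{third} gives the Carleman estimate
$$\int_Q\theta^3e^{2\theta\phi}u^2\leqslant c_3\int_0^\tau\!\!\int_\omega\theta^3e^{2\theta\phi}u^2,\qquad c_3=1+c_2/c_0 .$$
On $Q$ we have $\theta^3e^{2\theta\phi}\leqslant\theta^3e^{-2\theta}\leqslant1$. For $\tau/3\leqslant t\leqslant2\tau/3$ we have $1\leqslant\theta\leqslant9s/(2\tau)$, and so $\theta^3e^{2\theta\phi}\geqslant e^{-c_4/\tau}$ with $c_4=9s\max|\phi|$. Since $\|u(t)\|$ is nonincreasing,
$$\|u(\tau)\|^2\leqslant\frac3\tau\int_{\tau/3}^{2\tau/3}\|u(t)\|^2\,dt\leqslant\frac{3c_3}{\tau}\,e^{c_4/\tau}\int_0^\tau\|u(t)\|_\omega^2\,dt .$$
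This proves \eqref{FI} with $K=3c_3+c_4$. \hfill$\Box$

\end{document}
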